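# Sobczyk's theorem below and at the continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under Martin's axiom, a Banach space of density less than $\mathfrak c$ has only trivial twisted sums with $c_0$ if and only if it embeds into $\ell_\infty$. For compact $K$ of weight less than $\mathfrak c$, this says that $\operatorname{Ext}(C(K),c_0)=0$ exactly when $K$ is separable. It also gives $\operatorname{Ext}^2(Z,c_0)=0$ for every $Z$ of density less than $\mathfrak c$, answering a question of Cabello Sánchez, Castillo and García. We then show that there can be a compact space $K$ of weight $\mathfrak c$ with $\operatorname{Ext}(C(K),c_0)=0$. This solves a problem of Avilés, Marciszewski and Plebanek.

## 1. Introduction

Banach spaces are real and operators are bounded. Following Correa and Tausk [9], a closed subspace $Y\subset X$ has the *$c_0$-extension property* in $X$ if every operator $Y\to c_0$ extends to $X$. By Sobczyk's theorem this holds whenever $X/Y$ is separable. Which other quotients guarantee it?

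The following conditions on a Banach space $Z$ are well known to be equivalent (see [3, §3] and [1, §1]). They are abbreviated $\operatorname{Ext}(Z,c_0)=0$.

* $Y$ has the $c_0$-extension property in $X$ whenever $X/Y\cong Z$.
* Every exact sequence $0\to c_0\to X\to Z\to0$ splits.
* Every operator $T:Z\to\ell_\infty/c_0$ *lifts*: $T=qL$ for an operator $L:Z\to\ell_\infty$, where $q$ is the quotient map.

Cabello Sánchez, Castillo, Kalton and Yost [7] asked whether $\operatorname{Ext}(C(K),c_0)\ne0$ for every nonmetrizable compact $K$.

### Previous results

Under CH the answer is yes, by Avilés, Marciszewski and Plebanek [3].

Under MA+¬CH the answer is no. Marciszewski and Plebanek [16] proved $\operatorname{Ext}(C(K),c_0)=0$ for separable zero-dimensional $K$ of weight $<\mathfrak c$ whose clopen algebra has a "local extension property". This covers $2^{\omega_1}$. Correa and Tausk [10] verified that property for scattered spaces of finite height, leaving infinite height open. Avilés and Korpalski [2] obtained, under MA, extension operators of norm three for countable discrete extensions of separable compact lines of weight $<\mathfrak c$.

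All these examples have weight $<\mathfrak c$. In ZFC, $\operatorname{Ext}(C(K),c_0)\neq0$ if $K$ maps onto $[0,1]^{\mathfrak c}$, or if $K$ has finite height and weight $\ge\mathfrak c$ [3]. This led to the following question.

**Problem 1** ([3, Problem 1.2]). Is there a consistent example of a compact space $K$ of weight $\ge\mathfrak c$ with $\operatorname{Ext}(C(K),c_0)=0$?

A second question concerns $\operatorname{Ext}^2(Z,c_0)=\operatorname{Ext}(Z,\ell_\infty/c_0)$.

**Problem 2** ([6], restated in 2026 as [15, Question 4.2]). Is it consistent that $\operatorname{Ext}^2(c_0(\omega_1),c_0)=0$?

This group is nonzero under CH (see [15, §4]). In the other direction, Koszmider and Rojek [14] showed that, consistently, operators $c_0(\kappa)\to\ell_\infty/c_0$ with $\omega<\kappa<\mathfrak c$ extend to all superspaces. A combinatorial precursor is the consistent nonexistence of $\aleph_1$-generated triple gaps, due to Avilés and Todorčević [4].

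### New results

**Theorem A.** Assume $\mathrm{MA}(\kappa)$. Let $X$ be a closed subspace of $\ell_\infty$ of density at most $\kappa$, and let $\eta>0$. Every operator $T:X\to\ell_\infty/c_0$ has a lifting of norm at most $(3+\eta)\|T\|$.

**Corollary B.** Assume MA.

1. If $\operatorname{dens}X<\mathfrak c$, then $\operatorname{Ext}(X,c_0)=0$ if and only if $X$ embeds isomorphically into $\ell_\infty$.
2. If $K$ is compact of weight $<\mathfrak c$, then $\operatorname{Ext}(C(K),c_0)=0$ if and only if $K$ is separable, if and only if $K$ is ccc.

**Corollary C.** Assume $\mathrm{MA}(\kappa)$. If $\operatorname{dens}(X/Y)\le\kappa$, then every operator $Y\to\ell_\infty/c_0$ extends to $X$. Thus $\ell_\infty/c_0$ is $\kappa^+$-injective in the sense of [1], and $\operatorname{Ext}^2(Z,c_0)=0$ for every $Z$ of density at most $\kappa$.

**Theorem D.** If ZFC is consistent, then so is ZFC + MA + $\mathfrak c=\omega_2$ together with the following statement: there is a scattered compactification $K$ of $\omega$, of weight $\mathfrak c$, such that $\operatorname{Ext}(C(K),c_0)=0$.

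Corollary C solves Problem 2, and Theorem D solves Problem 1. Combined with the CH theorem of [3], Theorem D shows that the assertion "$\operatorname{Ext}(C(K),c_0)\ne0$ for every $K$ of weight $\ge\mathfrak c$" is independent of ZFC.

### Methods

As in [16], Theorem A is proved by forcing a lifting with finite conditions. The new point is that the necessary amalgamation is available in every Banach space.

The space in Theorem D is generic. We show that every operator can be moved a fixed proportion closer to zero, outside a clopen set of weight $\le\omega_1$, by subtracting a liftable operator. Theorem A handles that clopen set, and a geometric series finishes the proof. The passage from open graphs to countably many continuous maps, and then to approximately additive maps, is inspired by the lifting theorems for $\mathcal P(\omega)/\mathrm{fin}$ of Shelah, Veličković and Farah [17, 19, 12].

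**Notation.** "Almost all" means all but finitely many, and $\subset^*$ is inclusion modulo finite sets. Given $T:X\to\ell_\infty/c_0$, we fix a linear, possibly unbounded, map $\varphi=(\varphi_n):X\to\ell_\infty$ with $q\varphi=T$. Thus
$$\limsup_n|\varphi_n(x)|=\|Tx\|.$$

## 2. Lifting under Martin's axiom

**Proof of Theorem A.** We assume $\|T\|<1$ and find a lifting of norm at most $3$.

If $Y\subset X$ is finite-dimensional, the sequence $(\varphi_n|Y)$ is bounded and its cluster points have norm at most $\|T\|$. Hence
$$\|\varphi_n|Y\|\le1\quad\text{for almost all }n.\tag{2.1}$$
Since $X\subset\ell_\infty$, the ball $3B_{X^*}$ has a countable weak\*-dense subset $D$, consisting of rational combinations of coordinate functionals.

A *condition* is a triple $(s,F,\varepsilon)$, with $s\in D^{<\omega}$, $F\subset X$ finite and $\varepsilon>0$ rational, such that
$$\forall n\ge|s|\ \ \exists d\in D\ \ \forall v\in F\qquad |d(v)-\varphi_n(v)|<\varepsilon.\tag{2.2}$$
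Put $(s',F',\varepsilon')\le(s,F,\varepsilon)$ if $s'\supset s$, $F'\supset F$, $\varepsilon'\le\varepsilon$, and
$$|s'(n)(v)-\varphi_n(v)|<\varepsilon\qquad(v\in F,\ |s|\le n<|s'|).$$
By (2.2), the stem $s$ can be prolonged arbitrarily without changing $F$ or $\varepsilon$. By (2.1) and the Hahn–Banach theorem, after a sufficient prolongation we can add any given vector to $F$ and decrease $\varepsilon$ to any given positive rational.

*The poset is ccc.* Let $(s_\alpha,F_\alpha,\varepsilon)$, $\alpha<\omega_1$, be conditions. We may assume they share $\varepsilon$. Put $\delta=\varepsilon/4$ and $Y_\alpha=\operatorname{span}\bigcup_{\beta<\alpha}F_\beta$.

The absolutely convex hull $C_\alpha$ of $F_\alpha$ is compact. So there is a finite $J_\alpha\subset\bigcup_{\beta<\alpha}F_\beta$ with
$$\operatorname{dist}(x,\operatorname{span}J_\alpha)\le\operatorname{dist}(x,Y_\alpha)+\delta\qquad(x\in C_\alpha).$$
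By the pressing-down lemma, $J_\alpha$ equals a fixed set $J$ for stationarily many $\alpha$. For these $\alpha$, prolong $s_\alpha$ so that
$$\|\varphi_n|\operatorname{span}(F_\alpha\cup J)\|\le1\qquad(n\ge|s_\alpha|).$$
Choose two such indices $\alpha<\beta$ with the same prolonged stem $s$. It suffices to show that $(s,F,\varepsilon)$ is a condition, where $F=F_\alpha\cup F_\beta$.

Fix $n\ge|s|$. Let $z=\sum_{v\in F}a_vv$ and $\lambda=\sum|a_v|$. Write $z=x+y$ with $x\in\lambda C_\beta$ and $y\in\operatorname{span}F_\alpha\subset Y_\beta$. There is $w\in\operatorname{span}J$ with $\|x-w\|\le\|z\|+\delta\lambda$. Then $\|y+w\|\le2\|z\|+\delta\lambda$, and therefore
$$|\varphi_n(z)|\le\|x-w\|+\|y+w\|\le3\Big\|\sum a_vv\Big\|+2\delta\sum|a_v|.$$
The right side is the support function of the compact convex set
$$\{(x^*(v))_{v\in F}:\|x^*\|\le3\}+[-2\delta,2\delta]^F.$$
So $(\varphi_n(v))_{v\in F}$ belongs to this set. Since $2\delta<\varepsilon$ and $D$ is weak\*-dense, (2.2) follows. This proves the ccc.

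Let $X_0\subset X$ be dense of size at most $\kappa$. By $\mathrm{MA}(\kappa)$, some filter meets all the dense sets
$$\{(s,F,\varepsilon):x\in F,\ \varepsilon<1/k,\ |s|>k\}\qquad(x\in X_0,\ k\ge1).$$
The union of its stems is a sequence $(d_n)$ in $D$ with $d_n(x)-\varphi_n(x)\to0$ for $x\in X_0$. The operator $Lx=(d_n(x))_n$ has norm at most $3$. We have $qL=T$ on $X_0$, hence on $X$. ∎

**Proof of Corollary B.** (1) One direction is Theorem A. The other is the argument of [3, §4]. Under MA, every compact space of weight $<\mathfrak c$ is a continuous image of $\beta\omega\setminus\omega$ [11]. Applied to $B_{X^*}$, this embeds $X$ into $\ell_\infty/c_0$. A lifting of an embedding is an embedding.

(2) If $K$ is separable, then $C(K)$ embeds into $\ell_\infty$. If $C(K)$ embeds into $\ell_\infty$, then it does not contain $c_0(\omega_1)$, so $K$ is ccc. Under MA, ccc compact spaces of weight $<\mathfrak c$ are separable [8]. ∎

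**Proof of Corollary C.** Let $T:Y\to\ell_\infty/c_0$. Choose an operator $j:\ell_1(\kappa)\to X$ whose composition with $X\to X/Y$ is onto, and put $N=j^{-1}(Y)$.

As $\kappa<\mathfrak c$, the space $\ell_1(\kappa)$ embeds into $\ell_\infty$. By Theorem A, $Tj|N$ lifts to $\ell_\infty$. Since $\ell_\infty$ is injective, $Tj|N$ extends to some $S:\ell_1(\kappa)\to\ell_\infty/c_0$.

The operator $(y,z)\mapsto Ty+Sz$ on $Y\oplus\ell_1(\kappa)$ vanishes on the kernel of the surjection $(y,z)\mapsto y+jz$. It therefore induces an extension of $T$ to $X$. ∎

## 3. Rings and fusion

The rest of the paper proves Theorem D. In this section we assume $\mathrm{MA}(\omega_1)$.

A *ring* is a family $R\subset\mathcal P(\omega)$ that is closed under finite unions and differences, contains all finite sets, and does not contain $\omega$. Let $K_R$ be the Stone space of the algebra generated by $R$. It is a compactification of $\omega$. It is also the one-point compactification of a locally compact space $Z_R$ whose compact open sets correspond to the members of $R$.

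Let $\mathbb P$ be the set of rings $R$ with $|R|\le\omega_1$ and $K_R$ scattered. Put $R'\le R$ if $R$ is an ideal of $R'$, that is,
$$R\subset R'\quad\text{and}\quad a\cap b\in R\ \text{ for all }a\in R,\ b\in R'.$$
In this case $Z_R$ is an open subspace of $Z_{R'}$. Say that $U\subset\omega$ *covers* $R$ if $a\subset^*U$ for all $a\in R$.

**(P1)** The union of a directed family of at most $\omega_1$ conditions is a lower bound for that family. Scatteredness is preserved because a union of open scattered subspaces is scattered.

**(P2)** Every $R\in\mathbb P$ is covered by a coinfinite set. Indeed, by $\mathrm{MA}(\omega_1)$ the complements of its members have an infinite pseudointersection.

Let $\Sigma$ be a finite set with a distinguished element $0$. For a partial function $g$ from $\omega$ to $\Sigma$, put $[g]=\{x\in\Sigma^\omega:x\supset g\}$, and let $\hat g\in[g]$ be the extension of $g$ by zeros. Call $g$ an *$R$-pattern* if all its fibres belong to $R$.

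**(P3)** Suppose that $\operatorname{dom}g$ is coinfinite and covers $R\in\mathbb P$, and that $g|a$ is an $R$-pattern for every $a\in R$. Then the ring $R[g]$ generated by $R$ and the fibres of $g$ is a condition below $R$, covered by $\operatorname{dom}g$.

Indeed, $R[g]$ consists of the sets $a\mathbin\triangle g^{-1}(S)$ with $a\in R$ and $S\subset\Sigma$. So $R$ is an ideal of finite index in $R[g]$, and only finitely many points are added to $Z_R$.

We use a variant of Silver forcing. Let $\mathbb S=\mathbb S(\Sigma)$ consist of the pairs $(R,g)$ where $R\in\mathbb P$ and $g$ is an $R$-pattern whose domain covers $R$. Put $(R',g')\le(R,g)$ if $R'\le R$ and $g'\supset g$. Adding or deleting finitely many values of $g$ preserves membership in $\mathbb S$. From (P2) and (P3) we get:

**(S1)** If $(R,g)\in\mathbb S$ and $h\supset g$ has coinfinite domain, then $(R[h],h)\le(R,g)$.

**(S2)** If $R\in\mathbb P$ and $g$ is an $R$-pattern, there is $(R',h)\in\mathbb S$ with $R'\le R$ and $g\subset h\subset\hat g$.

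The *free points* of $g$ are the elements of $\omega\setminus\operatorname{dom}g$.

**Lemma 3.1 (fusion).** Let the sets $D_k\subset\mathbb S$, $k<\omega$, be dense below $s$. There is $(R,g)\le s$ such that, for every $k$ and every assignment $\sigma$ of values to the first $k$ free points of $g$, the condition $(R,g\cup\sigma)$ extends a member of $D_k$. Moreover, $\mathbb S$ is proper.

*Proof.* Start with $(R_0,g_0)=s$. Given $(R_k,g_k)$, treat in turn the finitely many assignments $\sigma$ on the first $k$ free points of $g_k$. For each one, add $\sigma$ to the current condition, extend into $D_k$, and delete $\sigma$ again. Call the final result $(R_{k+1},g_{k+1})$.

The first $k$ free points of $g_k$ remain free forever, so $g=\bigcup g_k$ has coinfinite domain. Every $a\in R_k$ is almost contained in $\operatorname{dom}g_k$. Hence (P3) applies to $\bigcup R_k$ and $g$, and $R=(\bigcup R_k)[g]$ is as required.

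For properness, let the $D_k$ enumerate the dense sets in a countable elementary submodel containing $s$, and perform each finite stage inside that model. Every extension of $(R,g)$ is, for each $k$, compatible with one of the conditions $(R,g\cup\sigma)$. So $(R,g)$ is generic for the model. ∎

## 4. A dichotomy and its consistency

Let $\Gamma\subset\mathbb R$ be finite and nonempty. A *box* is a set $Q=\prod_nQ(n)\subset\Gamma^\omega$, where each $Q(n)$ is a nonempty order interval of $\Gamma$. Write $y\in^*Q$ if $y(n)\in Q(n)$ for almost all $n$.

The boxes form a compact metrizable space, being a product of finite sets. Disjointness is an open relation on this space. A pairwise intersecting family of boxes has a common point: in each coordinate, take the largest left endpoint.

Consider the following statement.

> **(⋆)** Let $\Sigma,\Gamma$ be as above, let $s_0\in\mathbb S(\Sigma)$, and let $A$ be any relation between conditions of $\mathbb S(\Sigma)$ and boxes, read "$s$ accepts $Q$". Then at least one of the following holds.
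>
> **(I)** There are a directed set $G$ of at most $\omega_1$ conditions below $s_0$, and uncountably many pairwise disjoint boxes, each accepted by a member of $G$.
>
> **(II)** There are $s_1\le s_0$ and continuous maps $\Theta_k:\Sigma^\omega\to\Gamma^\omega$, $k<\omega$, such that whenever $(R,g)\le s_1$ accepts $Q$, we have $\Theta_k(x)\in Q$ for some $k$ and some $x\in[g]$.

We use a theorem of Todorčević [18, Theorem 4.4]:

*Under CH, if an open graph on a separable metrizable space is not countably chromatic, then some ccc poset of size $\omega_1$ adds an uncountable clique.*

**Proposition 4.1.** MA + $\mathfrak c=\omega_2$ + (⋆) is consistent relative to ZFC.

*Proof.* We follow the usual scheme for the consistency of the open colouring axiom.

*The iteration.* Start with GCH and $\diamondsuit(S^2_1)$, where $S^2_1=\{\alpha<\omega_2:\operatorname{cf}\alpha=\omega_1\}$. Perform a countable support iteration, of length $\omega_2$, of proper posets of size at most $\omega_1$. Write $V_\alpha$ for the intermediate models and $V$ for the final model. The following facts are standard [17, Chapter III], [5].

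* The iteration is proper and $\omega_2$-cc. Each $V_\alpha$ satisfies CH, and $V$ satisfies $2^{\omega_1}=\omega_2$.
* Every subset of $\omega_1$ in $V$ belongs to some $V_\alpha$.
* For $\alpha\in S^2_1$, every countable sequence of ordinals in $V_\alpha$ belongs to an earlier model.

By guessing names, the diamond sequence supplies sets $z_\alpha\subset\alpha$ with $z_\alpha\in V_\alpha$, such that every $z\subset\omega_2$ in $V$ satisfies $z\cap\alpha=z_\alpha$ for stationarily many $\alpha\in S^2_1$.

At successor stages, use the usual bookkeeping of ccc posets on $\omega_1$. This gives $\mathrm{MA}(\omega_1)$ and $\mathfrak c=\omega_2$ in $V$.

At $\alpha\in S^2_1$, suppose that $z_\alpha$ codes a structure isomorphic to $(M,\in,A',\Sigma,\Gamma,s_0)$ with $M$ transitive. Suppose also that some proper poset of size at most $\omega_1$ in $V_\alpha$ adds a witness to (I) for $\mathbb S(\Sigma)^M$, $A'$ and $s_0$. Then force with such a poset. At all other stages force trivially.

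*Reflection.* In $V$, suppose that (II) fails for $\Sigma,\Gamma,s_0,A$. Since continuous maps are coded by reals, (II) is a first-order statement about
$$\mathcal H=(H(\omega_2),\in,A,\Sigma,\Gamma,s_0).$$
Fix a bijection $e:\omega_2\to H(\omega_2)$, and let $z\subset\omega_2$ code the pullback of $\mathcal H$. For all $\alpha\in S^2_1$ in some club:

* $M=e[\alpha]$ is a transitive elementary substructure of $\mathcal H$, coded by $z\cap\alpha$;
* $e\circ t\in M$ for every $t\in\alpha^\omega\cap V_\alpha$.

For the second point, each such $t$ belongs to $\beta^\omega\cap V_\beta$ for some $\beta<\alpha$, and each of these sets has size at most $\omega_1$.

Choose such an $\alpha$ with $z\cap\alpha=z_\alpha$. By the Mostowski collapse, $M$, $A\cap M$ and $e|\alpha$ belong to $V_\alpha$. In $V_\alpha$, the set $M$ has size $\omega_1$ and is closed under countable sequences.

Work in $V_\alpha$ with $\mathbb S'=\mathbb S^M=\mathbb S\cap M$. Lemma 3.1 holds for $\mathbb S'$ and arbitrary dense sets in $V_\alpha$: the fusion sequence belongs to $M$, and hence so does its limit, by elementarity. So $\mathbb S'$ is proper. Having size $\omega_1$, it preserves CH.

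Let $\dot{\mathcal Q}$ name the set of boxes in $M$ accepted by members of the $\mathbb S'$-generic filter.

*Claim.* The condition $s_0$ does not force that $\dot{\mathcal Q}$ is a countable union of pairwise intersecting families.

Suppose it does. Then there are names $\dot y_k$ for points of $\Gamma^\omega$ such that $s_0$ forces every box in $\dot{\mathcal Q}$ to contain some $\dot y_k$. By fusion there is $s_1=(R_1,g_1)\le s_0$ with this property: for all $k,n$ there is $m$ such that every condition $(R_1,g_1\cup x|m)$ with $x\in[g_1]$ decides $\dot y_k(n)$. Call the decided value $\Theta_k(x)(n)$. This defines continuous maps on $[g_1]$. Extend them to $\Sigma^\omega$ by composing with the natural retraction.

Suppose that $(R,g)\le s_1$ in $\mathbb S'$ accepts $Q\in M$. Some extension $(R',g')$ forces $\dot y_k\in Q$ for a particular $k$. Take $x\in[g']$. For each $n$ and all large $m$, the condition $(R',g'\cup x|m)$ forces $\dot y_k(n)=\Theta_k(x)(n)$. Thus $\Theta_k(x)\in Q$.

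As $M$ contains all reals of $V_\alpha$, (II) holds in $M$, and hence in $\mathcal H$. This contradiction proves the claim.

So some $s\le s_0$ forces that the disjointness graph on $\dot{\mathcal Q}$ is not countably chromatic. Force with $\mathbb S'$ below $s$, and then with Todorčević's poset. This two-step iteration is proper, has a dense subset of size $\omega_1$, and adds a witness to (I).

By construction, a witness to (I) was therefore added at stage $\alpha$. It remains a witness in $V$. ∎

## 5. The generic ring

Let $V$ be the model of Proposition 4.1, and let $H$ be $\mathbb P$-generic over $V$. Put
$$\mathcal R=\bigcup H,\qquad K=K_{\mathcal R}.$$
By (P1), no new $\omega_1$-sequences of ground-model objects are added. Hence MA and $\mathfrak c=\omega_2$ hold in $V[H]$.

The space $K$ is scattered, since $Z_{\mathcal R}$ is a union of open scattered subspaces. Each $R\in H$ is an ideal of $\mathcal R$, so
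$$|\{a\in\mathcal R:a\subset U\}|\le\omega_1\qquad(U\in\mathcal R).\tag{5.1}$$

By (P2) and (P3), every condition has a proper extension: adjoin a coinfinite set that exceeds a covering set by infinitely many points. By (P1), every condition therefore starts a strictly decreasing $\omega_2$-chain. So no condition forces $\mathcal R$ into a ground-model set of size $\omega_1$. Thus $|\mathcal R|=\omega_2$, and **$K$ has weight $\mathfrak c$**.

In $V[H]$, define
$$E(\Sigma)=\{x\in\Sigma^\omega:x^{-1}(\sigma)\in\mathcal R\text{ for all }\sigma\ne0\}.$$
We give $E(\Sigma)$ the topology with basic open sets
$$\langle g\rangle=[g]\cap E(\Sigma),\qquad g\text{ an }\mathcal R\text{-pattern}.$$
Topological notions in $E(\Sigma)$ refer to this topology. Continuity of maps defined on all of $\Sigma^\omega$ refers to the product topology. Note that a dense subset of $\langle g\rangle$ is dense in $[g]$ for the product topology.

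**Lemma 5.1.** $E(\Sigma)$ is a Baire space.

*Proof.* Suppose that $R$ forces the sets $\dot O_k$ to be dense and open, and let $g$ be an $R$-pattern. Apply (S2) to $R,g$ to obtain $s\in\mathbb S$. Again by (S2), the sets
$$D_k=\{(R',h):R'\Vdash\langle h\rangle\subset\dot O_k\}$$
are dense below $s$. Let $(R^*,h)\le s$ be given by Lemma 3.1. Using the assignments $\sigma\equiv0$, we see that $R^*$ forces $\hat h\in\langle g\rangle\cap\bigcap_k\dot O_k$. ∎

The next lemma is the only use of (⋆).

**Lemma 5.2.** In $V[H]$, let $u:E(\Sigma)\to\Gamma^\omega$ be any function. For a box $Q$, let $O(Q)$ be the interior of $\{x:u(x)\in^*Q\}$. There are an $\mathcal R$-pattern $g$ and countably many continuous maps $\Phi_k:\Sigma^\omega\to\Gamma^\omega$ with the following property.

*If $x\in\langle g\rangle$, and $(Q_j)$ is a countable family of boxes such that $\bigcup_jO(Q_j)$ is dense in a neighbourhood of $x$, then $\Phi_k(x)\in Q_j$ for some $k,j$.*

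*Proof.* Work in $V$. Let $R_0$ force that $\dot u$ is such a function. We find an extension of $R_0$ that forces the conclusion. Choose $s_0\in\mathbb S$ with first coordinate below $R_0$. Declare that $(R,g)$ accepts $Q$ if
$$R\Vdash\ \dot u(x)\in^*Q\text{ for all }x\in\langle g\rangle.$$

*Alternative (I) is impossible.* Suppose $G$ witnesses it. Let $R\in\mathbb P$ be the union of the first coordinates of $G$. Let $x\in\Sigma^\omega$ be the union of the second coordinates, extended by zeros. Every $a\in R$ is almost contained in the domain of a pattern from $G$, so $x|a$ is an $R$-pattern.

Choose a coinfinite $U$ covering $R$. By (P3), $R[x|U]\le R$. Let $x_m$ agree with $x$ on $U\cup[0,m)$ and vanish elsewhere. The condition $R[x|U]$ forces $x_m\in E(\Sigma)$ for all $m$. Extend it to decide all the values $\dot u(x_m)=y_m$.

Every pattern from $G$ is contained in some $x_m$. Hence every box accepted by a member of $G$ contains a finite modification of some $y_m$. There are only countably many such modifications, so there cannot be uncountably many pairwise disjoint boxes of this kind.

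*Using alternative (II).* By (⋆), we obtain $s_1=(R_1,g_1)\le s_0$ and maps $\Theta_k$ as in (II). Let the maps $\Phi$ enumerate all maps
$$x\mapsto\Theta_k(\tau*x)\qquad(k<\omega,\ \tau\in\Sigma^{<\omega}),$$
where $\tau*x$ is $x$ with its initial segment overwritten by $\tau$. We claim that $R_1$ forces the conclusion with $g=g_1$.

Otherwise, some $R_2\le R_1$ forces that particular $x$ and $(Q_j)$, both in $V$, form a counterexample. Strengthening $R_2$, we may assume it forces $\bigcup_jO(Q_j)$ to be dense in $\langle x|U\rangle$, where $U\supset\operatorname{dom}g_1\cup\operatorname{supp}x$ and $x|U$ is an $R_2$-pattern. By (S2) there is $(R_3,h)\le s_1$ with $R_3\le R_2$ and $x|U\subset h\subset x$.

The product-closed sets
$$C_{jk}=\{y\in[h]:\Theta_k(y)\in Q_j\}$$
contain no finite modification of $x$. So they are nowhere dense in $[h]$.

There is $h'\supset h$ with coinfinite domain such that $[h']$ misses all the $C_{jk}$. To construct it, enumerate these sets. At step $m$, reserve the first $m$ free points. Treating their finitely many assignments in turn, fix finitely many other coordinates so that the $m$-th set is avoided for every assignment.

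By (S1), $(R_3[h'],h')\le s_1$. Its first coordinate forces $\langle h'\rangle$ to meet some $O(Q_j)$. By (S2), it has an extension $(R_4,h'')$ that accepts some $Q_j$. By (II), the set $[h'']\subset[h']$ meets some $C_{jk}$. This is a contradiction. ∎

## 6. Proof of Theorem D

Work in $V[H]$. Let $X\subset\ell_\infty$ be the closed span of $\{1_a:a\in\mathcal R\}$. Then $C(K)\cong X\oplus\mathbb R$, so it suffices to lift every operator $T:X\to\ell_\infty/c_0$.

We use the theorem of Kalton and Roberts [13]:

*Let $\lambda$ be a real function on an algebra of sets, with $\lambda(\emptyset)=0$ and $|\lambda(c\cup d)-\lambda(c)-\lambda(d)|\le\Delta$ for disjoint $c,d$. Then there is a finitely additive $\nu$ with $|\lambda(c)-\nu(c)|\le45\Delta$ for all $c$.*

Assume $\|T\|\le1$, and fix $\varphi$ as in Section 1. Put
$$r=10^{-4},\qquad\varepsilon=r/27,\qquad E=E(\{-1,0,1\})\subset X.$$
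We identify sets with their indicator functions. Thus $E(\{0,1\})=\mathcal R$, and $\varphi_n(a)$ means $\varphi_n(1_a)$. For $f\in E$ and $t>0$, let
$$N_t(f)=\{n:\varphi_n(f)>1-t\}.$$

If $h\in B_X$ vanishes on $\operatorname{supp}f$, then $\|f\pm h\|\le1$. So $\varphi_n(f)+|\varphi_n(h)|\le1+t$ for almost all $n$, which gives
$$|\varphi_n(h)|<2t\quad\text{for almost all }n\in N_t(f).\tag{6.1}$$
Consequently,
$$N_t(f)\subset^*N_{3t}(f')\quad\text{if }f'\in E\text{ agrees with }f\text{ on }\operatorname{supp}f.\tag{6.2}$$

### Step 1. Continuous approximations on the sets $N_r(f)$

Let $\Gamma=r\mathbb Z\cap[-2,2]$. For $a\in\mathcal R$, let $u(a)(n)$ be a point of $\Gamma$ nearest to $\varphi_n(a)$. Lemma 5.2 gives a pattern $g$ and continuous maps $\Phi_k:\mathcal P(\omega)\to\Gamma^\omega$. Put
$$B_k(a)=\{n:|\Phi_k(a)(n)-\varphi_n(a)|>3r\}.$$
We claim that
$$\forall a\in\langle g\rangle\ \ \forall f\in E\ \ \exists k\qquad B_k(a)\cap N_r(f)\text{ is finite}.\tag{6.3}$$

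Given $a$ and $f$, define a box $Q$ as follows. If $n\in N_r(f)$ and $|\varphi_n(a)|\le2$, let
$$Q(n)=\{\gamma\in\Gamma:|\gamma-\varphi_n(a)|\le3r\}.$$
Otherwise let $Q(n)=\Gamma$.

If $a'\in\mathcal R$ agrees with $a$ on $\operatorname{supp}f$, then (6.1), applied to $1_{a'}-1_a$, gives $u(a')\in^*Q$. Thus $a\in O(Q)$, and so $\Phi_k(a)\in Q$ for some $k$. This proves (6.3).

### Step 2. Continuous control of the sets where the approximations hold

Apply Lemma 5.2 again, now with $\Gamma=\{0,1\}$ and $u(f)=N_{9\varepsilon}(f)$ for $f\in E$. We obtain a pattern $g'$ and continuous maps $\Psi_l:\{-1,0,1\}^\omega\to\mathcal P(\omega)$. We claim that
$$\forall a\in\langle g\rangle\ \ \forall f\in\langle g'\rangle\ \ \exists k,l\qquad N_{3\varepsilon}(f)\subset^*\Psi_l(f)\ \text{ and }\ \Psi_l(f)\cap B_k(a)=\emptyset.\tag{6.4}$$

Fix $a$ and $f$. For each $k$ such that $B_k(a)\cap N_{3\varepsilon}(f)$ is finite, consider the box
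$$Q_k=\{c\subset\omega:\ N_{3\varepsilon}(f)\setminus B_k(a)\subset c\subset\omega\setminus B_k(a)\}.$$
It suffices to show that the union of the sets $O(Q_k)$ is dense in the neighbourhood $\langle f|\operatorname{supp}f\rangle$ of $f$.

By (6.3), the sets
$$Y_k=\{f''\in E:B_k(a)\cap N_{27\varepsilon}(f'')\text{ is finite}\}$$
cover $E$. By Lemma 5.1, $\bigcup_k\operatorname{int}\overline{Y_k}$ is dense in $E$.

Let $f'\in\overline{Y_k}$ agree with $f$ on $\operatorname{supp}f$. Some $f''\in Y_k$ agrees with $f'$ on $\operatorname{supp}f'$. By (6.2),
$$N_{3\varepsilon}(f)\subset^*N_{9\varepsilon}(f')\subset^*N_{27\varepsilon}(f'')\subset^*\omega\setminus B_k(a).$$
So $Q_k$ is defined and $u(f')\in^*Q_k$. Hence the open set $\langle f|\operatorname{supp}f\rangle\cap\operatorname{int}\overline{Y_k}$, when nonempty, is contained in $O(Q_k)$. This proves (6.4).

### Step 3. Linearization

Put $U_0=\operatorname{dom}g\cup\operatorname{dom}g'$ and $a_0=g^{-1}(1)$. Define
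$$\Phi'_k(a)=\Phi_k(a_0\cup a)-\varphi(a_0).$$
Each coordinate of $\Phi'_k$ is locally constant on $\mathcal P(\omega)$ and has oscillation at most $4$. We may assume that the family of maps $\Psi_l$ is closed under finite pointwise intersections.

The triples $(f,a,b)$, with $f\in E$ and $a,b\in\mathcal R$ disjoint, form the space $E(\Sigma)$ for
$$\Sigma=\{-1,0,1\}\times\{(0,0),(1,0),(0,1)\}.$$
Consider the nonempty open set of triples with $f\in\langle g'\rangle$ and $(a\cup b)\cap U_0=\emptyset$. For each such triple, apply (6.4) to $a_0\cup a$, to $a_0\cup b$ and to $a_0\cup a\cup b$. We obtain indices $i,j,k,l$ such that
$$N_{3\varepsilon}(f)\subset^*\Psi_l(f),\tag{6.5}$$
and, for all $n\in\Psi_l(f)$,
$$\begin{aligned}
|\Phi'_i(a)(n)-\varphi_n(a)|&\le3r,\\
|\Phi'_j(b)(n)-\varphi_n(b)|&\le3r,\\
|\Phi'_k(a\cup b)(n)-\varphi_n(a\cup b)|&\le3r.
\end{aligned}\tag{6.6}$$

By Lemma 5.1, a single choice of $i,j,k,l$ works on a dense subset $S$ of some basic open set. That open set consists of the triples agreeing on a set $U\in\mathcal R$ with a fixed triple $(f_1,a_1,b_1)$ supported in $U$. Fix these objects, and put
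$$\Lambda=\bigcup\{\Psi_l(y):y\in\{-1,0,1\}^\omega,\ y|U=f_1|U\}.$$
For arbitrary $c\subset\omega\setminus U$, define
$$\alpha_n(c)=\Phi'_i(a_1\cup c)(n),\quad\beta_n(c)=\Phi'_j(b_1\cup c)(n),\quad\gamma_n(c)=\Phi'_k(a_1\cup b_1\cup c)(n).$$

For $n\in\Lambda$ and all disjoint $c,d\subset\omega\setminus U$, we have
$$|\alpha_n(c)+\beta_n(d)-\gamma_n(c\cup d)|\le9r.\tag{6.7}$$
To see this, choose $y$ witnessing $n\in\Lambda$. Approximate $(y,a_1\cup c,b_1\cup d)$ in the product topology by a member of $S$, closely enough that the $n$-th coordinates of $\Psi_l,\Phi'_i,\Phi'_j,\Phi'_k$ are unchanged. Then use (6.6) and the linearity of $\varphi_n$.

Put $\lambda_n(c)=\alpha_n(c)-\alpha_n(\emptyset)$. Applying (6.7) to the four pairs $(c\cup d,\emptyset)$, $(c,d)$, $(d,\emptyset)$ and $(\emptyset,d)$ gives
$$|\lambda_n(c\cup d)-\lambda_n(c)-\lambda_n(d)|\le36r.$$
By the Kalton–Roberts theorem, for each $n\in\Lambda$ there is a finitely additive $\nu_n$ on $\mathcal P(\omega\setminus U)$ with
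$$|\nu_n(c)-\lambda_n(c)|\le1620r\quad\text{for all }c.\tag{6.8}$$
Since $|\lambda_n|\le4$, we have $|\nu_n(c)|\le5$ for all $c$. So $\nu_n$ has total variation at most $10$.

Define $L:X\to\ell_\infty$ by
$$Lx(n)=\int_{\omega\setminus U}x\,d\nu_n\quad(n\in\Lambda),\qquad Lx(n)=0\quad(n\notin\Lambda).$$
Then $\|L\|\le10$.

### Step 4. $L$ is large wherever $T$ is almost $1$

We claim that if $f\in E$ vanishes on $U$, then
$$Lf(n)\ge\tfrac12\quad\text{for almost all }n\in N_\varepsilon(f).\tag{6.9}$$

Suppose not. Choose a free ultrafilter $\mathcal U$ containing $\{n\in N_\varepsilon(f):Lf(n)<1/2\}$, and put $\mu(x)=\lim_{\mathcal U}Lx(n)$. Then $\mu\in X^*$ and $\mu(f)\le1/2$.

There is $U'\in\mathcal R$, containing $U\cup\operatorname{supp}f$, such that $|\mu(1_d)|\le r$ for all $d\in\mathcal R$ disjoint from $U'$. Otherwise there would be infinitely many disjoint sets $d$ with $|\mu(1_d)|>r$, contradicting the boundedness of $\mu$.

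Let $c_\pm=f^{-1}(\pm1)$. By the density of $S$, there are triples $(f^\pm,a^\pm,b^\pm)\in S$ agreeing on $U'$ with $(f_1+f,\ a_1\cup c_\pm,\ b_1)$. Write
$$a^\pm=a_1\cup c_\pm\cup d_\pm,\qquad h=1_{d_+}-1_{d_-},$$
where $d_\pm\in\mathcal R$ are disjoint from $U'$. Then $1_{a^+}-1_{a^-}=f+h$.

By (6.2) and (6.5),
$$N_\varepsilon(f)\subset^*N_{3\varepsilon}(f^\pm)\subset^*\Psi_l(f^\pm)\subset\Lambda.$$
So for almost all $n\in N_\varepsilon(f)$, using (6.8), (6.6) and (6.1) in turn,
$$\begin{aligned}
L(f+h)(n)&\ge\alpha_n(c_+\cup d_+)-\alpha_n(c_-\cup d_-)-3240r\\
&\ge\varphi_n(f+h)-3246r\\
&\ge1-3\varepsilon-3246r.
\end{aligned}$$
Since $|\mu(h)|\le2r$ and $3\varepsilon<r$, we obtain $\mu(f)\ge1-3249r>1/2$. This contradiction proves (6.9).

### Step 5. Contraction and iteration

Put $\delta=\varepsilon/20$ and $\theta=1-\varepsilon/40$. Let $f\in E$ vanish on $U$. For almost all $n\in N_\varepsilon(f)$, (6.9) gives
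$$\varphi_n(f)-\delta Lf(n)\le\varphi_n(f)-\varepsilon/40.$$
For $n\notin N_\varepsilon(f)$,
$$\varphi_n(f)-\delta Lf(n)\le1-\varepsilon+10\delta=1-\varepsilon/2.$$
Applying these estimates to $f$ and to $-f$ yields $\|(T-\delta qL)f\|\le\theta$.

Write $X=X_0\oplus_\infty X_1$, where $X_0$ consists of the functions supported in $U$ and $X_1$ of those vanishing on $U$. The unit ball of $X_1$ is the closed convex hull of $E\cap X_1$. Hence
$$\|(T-\delta qL)|X_1\|\le\theta.$$

By (5.1), $X_0$ is a subspace of $\ell_\infty$ of density at most $\omega_1$. Theorem A gives a lifting $L_0$ of $T|X_0$ with $\|L_0\|\le4$. Since $L$ vanishes on $X_0$, the operator $L'x=L_0(1_Ux)+\delta Lx$ satisfies $\|L'\|\le5$ and $\|T-qL'\|\le\theta$.

The constant $\theta<1$ does not depend on $T$. By scaling, every operator $T:X\to\ell_\infty/c_0$ therefore admits an operator $L':X\to\ell_\infty$ with
$$\|L'\|\le5\|T\|,\qquad\|T-qL'\|\le\theta\|T\|.$$
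Starting from $T_0=T$, choose such an $L'_m$ for $T_m$, and put $T_{m+1}=T_m-qL'_m$. Then $\|T_m\|\le\theta^m\|T\|$, and $\sum_mL'_m$ converges in operator norm to a lifting of $T$.

Thus $\operatorname{Ext}(C(K),c_0)=0$ in $V[H]$, and Theorem D is proved. ∎
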